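# Sharp rates and an order barrier for semidefinite discretizations of convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilera and Morin replaced convexity by positive semidefiniteness of a finite difference Hessian and proved convergence, without a rate. We determine the exact rate on Lipschitz convex functions for every discrete Hessian, in every dimension $d\ge2$, in $L^\infty$ and in $W^{1,p}$. The uniform error of their scheme is of exact order $h^{1/2}$. The best possible order for a stencil of radius $m$ is $h^{2m/(2m+1)}$, and an explicit stencil attains it. Radius of order $\log(1/h)$ is necessary and sufficient for the optimal error $O(h)$. This gives the accuracy of the classical $N^2$-constraint discretization on $N$ nodes with $O(N)$ constraints and $O(N\log N)$ nonzero coefficients.

## 1. Setting and previous results

Let $d\ge2$, $Q=[0,1]^d$, $h=1/n$ and $N=(n+1)^d$. For a cube $R$, let $S(R)$ be the set of functions on $R$ that are convex and 1-Lipschitz in each variable separately. We wish to discretize
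$$K=\{U\in S(Q): U\text{ is convex}\}.$$
Other Lipschitz bounds follow by scaling.

We identify functions on the grid $h\mathbb Z^d$ with their piecewise multilinear interpolants, which form the space $V_h$. For $v\in V_h$, membership in $S(Q)$ amounts to the $O(N)$ nodal inequalities
$$|v(x+he_i)-v(x)|\le h,\qquad v(x+he_i)-2v(x)+v(x-he_i)\ge0 .$$

A *discrete Hessian of radius $m$* is an operator
$$H_hv(x)=h^{-2}\sum_{z\in\{-m,\dots,m\}^d}A_z\,v(x+hz),$$
with real symmetric $d\times d$ matrices $A_z$, that agrees with $D^2$ on polynomials of degree at most two. Put
$$K_h(H)=\{v\in V_h\cap S(Q):\ H_hv\succeq0\text{ at all nodes of }[mh,1-mh]^d\}.$$
Since $H_hv$ is piecewise multilinear, the inequality then holds at *every* point of $[mh,1-mh]^d$. We write $d_X$ for the Hausdorff distance in the norm of $X$.

The best results known to me are the following.

* Aguilera and Morin [1] use the standard central difference Hessian $H^{\rm AM}$, of radius one. Their main results (Theorems 4.2 and 4.5 and the corollaries) say that convex functions are limits of discretely convex ones, and that such limits are convex. No rate is given. Their finite element version [2] also has no rate.
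* Convex piecewise linear elements need not converge (Choné and Le Meur [5]). Convex elements of higher degree do converge (Wachsmuth [10]).
* The cone of all grid restrictions of convex functions (Carlier, Lachand-Robert and Maury [4]; see also [6]) has the optimal uniform error $O(h)$, by interpolation. Its description requires order $N^2$ inequalities already in the plane (Mirebeau [8]).
* For $d=2$, Mirebeau [8] constructs adaptive subcones of that cone, which depend on the solution. They have $O(N^{3/2})$ inequalities in the worst case and $O(N\log^2N)$ on average over grid positions.
* Oberman [9] imposes convexity in finitely many directions and estimates the defect for smooth functions.
* Mérigot and Oudet [7] prove Hausdorff estimates over all Lipschitz convex functions for a reduced constraint set. Their estimates give the uniform rate $O(h^{1/3})$.

## 2. New results

The symbol of $H$ is
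$$P(\xi)=\sum_zA_ze^{z\cdot\xi}=\sum_{j\ge0}P_j(\xi),$$
where $P_j$ is homogeneous of degree $j+2$ and $P_0=\xi\xi^T$. With $\xi,t\in\mathbb R^d$, define
$$\ell=\min\{j:P_j(\xi)t\ne0\text{ for some }t\perp\xi\},\qquad \ell_*=\min\{j:t^TP_j(\xi)t\ne0\text{ for some }t\perp\xi\}.$$
The *convex order* of $H$ is $k=\min(\ell_*,2\ell)$. Since $1\le\ell\le\ell_*$, we have $\ell\le k\le2\ell$. Theorem 2 shows that $k$ is finite.

Say that $U$ has a *crease with unit normal $\nu$* if, near some interior point $x_0$, it equals an affine function plus $\gamma|\nu\cdot(x-x_0)|$ with $\gamma>0$.

**Theorem 1 (exact rates).** *Let $H$ be a fixed discrete Hessian of convex order $k$, and let $1\le p<\infty$. As $h\to0$,*
$$d_{L^\infty}(K_h(H),K)\asymp h^{\frac{k}{k+2}},\qquad d_{W^{1,p}}(K_h(H),K)\asymp h^{\frac{k}{p(k+1)+1}}.$$
*For almost every $\nu$, the distances to $K_h(H)$ from any fixed $U\in K$ having a crease with normal $\nu$ are of these same orders.*

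**Theorem 2 (order barrier).** *Every discrete Hessian of radius $m$ has $k\le4m$. The stencil (3) below has $k=4m$. The stencil $H^{\rm AM}$ has $k=2$.*

**Theorem 3 (optimal accuracy).**

*(a) There is an explicit set $K_h^{\log}\subset V_h\cap S(Q)$ with*
$$d_{L^\infty}(K_h^{\log},K)\asymp h,\qquad d_{W^{1,p}}(K_h^{\log},K)\asymp h^{1/p}.$$
*No subset of $V_h$ has better orders. The set is defined by a discrete Hessian of radius $O(\log N)$, using $o(N)$ extra nodes outside $Q$. Its description has $O(N)$ variables, $O(N)$ linear and $d\times d$ semidefinite constraints, and $O(N\log N)$ nonzero coefficients. For $d=2$, a polyhedron described by $O(N\log N)$ variables and inequalities attains the same rates.*

*(b) For each $\Lambda$ there are $c,h_0>0$, depending only on $\Lambda$ and $d$, with the following property. Let $h<h_0$, and let $H$ be any discrete Hessian of radius $m$, with coefficients that may depend on $h$. If every $U\in K$ is within uniform distance $\Lambda h$ of $K_h(H)$, then $m\ge c\log(1/h)$. The same holds if nodes outside $Q$ are used.*

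The resulting exact orders are:

| Stencil | $L^\infty$ and $W^{1,1}$ | $H^1$ |
|---|---|---|
| Aguilera–Morin, radius 1 | $h^{1/2}$ | $h^{2/7}$ |
| Best of radius 1 | $h^{2/3}$ | $h^{4/11}$ |
| Best of radius $m$ | $h^{2m/(2m+1)}$ | $h^{4m/(8m+3)}$ |
| Logarithmic radius | $h$ | $h^{1/2}$ |

**Corollary 4 (optimization).** *Let $\mathcal K_h=K_h(H)$ and $\varepsilon_h=h^{k/(k+2)}$, or let $\mathcal K_h=K_h^{\log}$ and $\varepsilon_h=h$. Suppose $J:S(Q)\to\mathbb R$ is bounded below on $K$ and*
$$|J(v)-J(w)|\le L\big(\|v-w\|_\infty+\|\nabla(v-w)\|_1\big).$$
*Then $|\inf_{\mathcal K_h}J-\inf_KJ|\le CL\varepsilon_h$. An explicit formula turns any discrete minimizer into a function $U\in K$ with $J(U)\le\inf_KJ+CL\varepsilon_h$. The same holds with the normalization $v(0)=0$ imposed on both sets.*

After the substitution $v=2u-\sum_i x_i$, this covers the monopolist problem of [1] for every bounded density and every $d$. No regularity of its solution is needed.

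The lower bounds in Theorems 2 and 3(b) concern discrete Hessian constraints, and other formulations are not covered. The complexity statements concern the size of the program rather than solver time. For a particular functional, the optimal value may converge faster than Corollary 4 guarantees.

The device of mollifying and then adding a small quadratic is taken from [1]. The term "order barrier" is borrowed from Dahlquist's theory of multistep methods.

Below, $h$ is sufficiently small. Constants may depend on $d$ and $p$. In Sections 5 and 6 they may also depend on $H$, and in Section 6 on $U$.

## 3. The algebra of the symbol

### Proof of Theorem 2

**The barrier.** Suppose $k>4m$, possibly $k=\infty$. Then $\ell_*\ge4m+1$ and $\ell\ge2m+1$. Take $\xi=(s,y,0,\dots,0)$ and $t=(y,-s,0,\dots,0)$. The quantity $t^TPt$ and the second component of $Pt$ satisfy
$$y^2P_{11}-2syP_{12}+s^2P_{22}=O(|\xi|^{4m+5}),\qquad yP_{12}-sP_{22}=O(|\xi|^{2m+4}),$$
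where double subscripts denote matrix entries.

Let $f_0(s),f_1(s),f_2(s)$ be the coefficients of $y^0$ in $P_{11}$, of $y^1$ in $P_{12}$, and of $y^2$ in $P_{22}$. Then $f_i=e^{-ms}\pi_i(e^s)$ for polynomials $\pi_i$ of degree at most $2m$, and $f_2(0)=1$. Extracting the coefficient of $y^2$ above gives
$$f_0-2sf_1+s^2f_2=O(s^{4m+3}),\qquad f_1-sf_2=O(s^{2m+2}).\tag{1}$$
Hence
$$f_0f_2-f_1^2=f_2(f_0-2sf_1+s^2f_2)-(f_1-sf_2)^2=O(s^{4m+3}).$$
The left side is a combination of the functions $e^{js}$ with $|j|\le2m$. It therefore solves a constant coefficient linear ODE of order $4m+1$ with zero initial data, and so vanishes identically.

Write $\pi_1/\pi_2=\mathsf p/\mathsf q$ in lowest terms. Then $\pi_0/\pi_2=\mathsf p^2/\mathsf q^2$, so $\mathsf p$ and $\mathsf q$ have degree at most $m$. By (1),
$$\mathsf p(e^s)-s\,\mathsf q(e^s)=O(s^{2m+2}).$$
This function solves a constant coefficient linear ODE of order $2m+2$, so it too vanishes identically. That is impossible, because the functions $e^{js}$ and $se^{js}$ are linearly independent and $\mathsf q\ne0$.

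**An optimal stencil.** We use the classical diagonal Padé approximant of the logarithm. With $\mathsf h_j=\sum_{i=1}^j1/i$, put
$$\mathsf q(x)=\binom{2m}{m}^{-1}\sum_{j=0}^m\binom mj^2x^j,\qquad \mathsf p(x)=2\binom{2m}{m}^{-1}\sum_{j=0}^m\binom mj^2(\mathsf h_j-\mathsf h_{m-j})x^j .$$
Then $\mathsf q(1)=1$ and
$$\mathsf p(e^s)-s\,\mathsf q(e^s)=O(s^{2m+1}).\tag{2}$$
Indeed, by the residue theorem the left side is a constant multiple of $\oint e^{sx}\prod_{j=0}^m(x-j)^{-2}dx$, taken over a large circle. The terms of degree at most $2m$ in the series of $e^{sx}$ contribute zero to this integral.

Define a symbol of radius $m$ by
$$P(\xi)=e^{-m(\xi_1+\dots+\xi_d)}G(\xi)G(\xi)^T,\qquad G_i(\xi)=\mathsf p(e^{\xi_i})\prod_{j\ne i}\mathsf q(e^{\xi_j}).\tag{3}$$
By (2), $P=a\,gg^T$, where $a$ is scalar, $a(0)=1$ and $g(\xi)=\xi+O(|\xi|^{2m+1})$. So $P$ is the symbol of a discrete Hessian. For unit $t\perp\xi$ we get $Pt=O(|\xi|^{2m+2})$ and $t^TPt=O(|\xi|^{4m+2})$. Thus $\ell\ge2m$ and $\ell_*\ge4m$, and hence $k=4m$.

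For $m=1$ the stencil is simple: average entry $(i,j)$ of $H^{\rm AM}$ with weights $\frac14,\frac12,\frac14$ in each coordinate direction other than $i$ and $j$.

**The Aguilera–Morin stencil.** Its symbol has diagonal entries $2\cosh\xi_i-2$ and off-diagonal entries $\sinh\xi_i\sinh\xi_j$. Hence $P_1=0$. With $b=(\xi_i^3)_i$,
$$P_2=\tfrac16(b\xi^T+\xi b^T)-\tfrac14\operatorname{diag}(\xi_i^4),\qquad t^TP_2t=-\tfrac14\sum_it_i^2\xi_i^4\quad(t\perp\xi).\tag{4}$$
So $k=2$. ∎

### A normal form

Fix $H$. Call a family of linear maps on symmetric matrices *admissible* if it has the form
$$T(\xi)X=a(\xi)X+B(\xi)X+XB(\xi)^T,$$
where the scalar $a$ and the matrix $B$ are real polynomials of degree less than $k$, with $a(0)=1$ and $B=O(|\xi|^\ell)$.

**Lemma 5.** *There are admissible $T,T'$ with $\sum_{j<k}P_j=T(\xi)[\xi\xi^T]$ and $T'T=\mathrm{Id}+O(|\xi|^k)$.*

*Proof.* Let $M=P_j$ with $j<k$, so that $t^TMt=0$ for $t\perp\xi$. Taking $t=e_i$ on the hyperplane $\xi_i=0$ shows that $M_{ii}=2\xi_ib_i$ for a polynomial $b_i$. Taking $t=\xi_le_i-\xi_ie_l$ then gives $M_{il}=\xi_lb_i+\xi_ib_l$. So $M=b\xi^T+\xi b^T$. We can write $b=B_j\xi$ with $B_j$ homogeneous of degree $j$.

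If $j<\ell$, then also $b\cdot t=0$ for $t\perp\xi$, that is, $\xi_lb_i=\xi_ib_l$. Hence $b$ is a polynomial multiple of $\xi$, and $M=a_j\xi\xi^T$. Set $a=\sum_{j<\ell}a_j$ and $B=\sum_{\ell\le j<k}B_j$.

For $T'$, use the Taylor polynomials of degree $k-1$ of $1/a$ and $-B/a^2$. In $T'T$, the terms linear in $B$ cancel up to $O(|\xi|^k)$. The terms quadratic in $B$ are $O(|\xi|^{2\ell})$, and $2\ell\ge k$. ∎

For real $\tau\ne0$ and $f\in C^{k+2}$, Taylor's formula now reads
$$H_\tau f=T(\tau\partial)D^2f+\frac{\tau^k}{(k+1)!}\sum_zA_z\int_0^1(1-\theta)^{k+1}(z\cdot\partial)^{k+2}f(\cdot+\theta\tau z)\,d\theta.\tag{5}$$
We shall also use the identity $\int w\,H_hf=\int f\,H_{-h}w$ for compactly supported $w$.

## 4. Elementary approximation facts

A convex function $U\in S(R)$ extends to $\mathbb R^d$ by
$$x\mapsto\min_{y\in R}\big(U(y)+|x-y|_1\big).\tag{6}$$
The extension is convex and 1-Lipschitz in each variable. Let $I_h$ denote multilinear interpolation.

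**Lemma 6.** *Let $R$ be a cube with side in $[\frac12,1]$, and let $0<\sigma\le\frac12$.*

*(i) Let $\varphi$ be a probability density, even in each variable, with $\int|y|^2\varphi\le C_0\sigma^2$. Let $v\in S(R')$, where the cube $R'$ contains $R+\operatorname{supp}\varphi$. Then $w=\varphi*v\in S(R)$ and, with $C=C(d,C_0)$,*
$$\|v-w\|_{L^\infty(R)}\le C\sigma,\qquad\|\nabla(v-w)\|_{L^p(R)}\le C\sigma^{1/p}.$$

*(ii) $I_h$ preserves $S$ on grid cubes. For $v\in S(Q)$ and $w=I_hv$, the same bounds hold on $Q$ with $\sigma=h$.*

*Proof.* Averaging and interpolation in one variable both preserve $S$. The uniform bounds follow from the Lipschitz condition.

We next show that $\|v-w\|_{L^1}\le C\sigma^2$. If $f$ is a convex 1-Lipschitz function of one variable, then $f''$ has mass at most 2. Hence
$$\int_a^b\big|f(x+y)+f(x-y)-2f(x)\big|\,dx\le2y^2,\qquad\int_0^1|f-I_hf|\le2h^2 .$$
In (i), $\varphi*v$ is an average over $y$ of $M_1\cdots M_dv$, where $M_iv=\frac12[v(\cdot+y_ie_i)+v(\cdot-y_ie_i)]$. In (ii), $I_h$ is a product of one-variable interpolations. Telescoping the product gives the $L^1$ bound in both cases.

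Now restrict $E=v-w$ to a segment parallel to $e_i$. The total variation of $E'$ there is at most 4. Cut the segment into intervals $I$ with lengths in $[\sigma,2\sigma]$. On each, compare $E'$ with its average against a smooth bump supported in $I$, and integrate that average by parts. This gives
$$\int_I|E'|\le C\sigma^{-1}\int_I|E|+2\sigma\operatorname{Var}_I(E').$$
Summing and integrating over the other variables gives $\|\partial_iE\|_1\le C\sigma$. The $L^p$ bound follows because $|\partial_iE|\le2$. ∎

## 5. Theorem 1: upper bounds

For $h\le\sigma\le1/(4m+8)$, write
$$\tau=h/\sigma,\qquad\eta=\tau^k/\sigma=h^k/\sigma^{k+1}.$$

**Proposition 7.** *Assume $\eta\le1$. For each $U\in K$ there is $v\in K_h(H)$, and for each $v\in K_h(H)$ there is $U\in K$, such that*
$$\|v-U\|_\infty\le C(\sigma+\eta),\qquad\|\nabla(v-U)\|_p\le C(\sigma^{1/p}+\eta).\tag{7}$$

Choosing $\sigma=\eta=h^{k/(k+2)}$ gives the uniform upper bound of Theorem 1. Choosing $\sigma^{1/p}=\eta=h^{k/(p(k+1)+1)}$ gives the $W^{1,p}$ upper bound.

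*Proof.* Let $\rho(y)=(1-|y|^2)_+$ and $r=2k+2$. Let $\varphi=c\rho^r\in C^{2k+1}$ have integral one, and put $\varphi_\sigma=\sigma^{-d}\varphi(\cdot/\sigma)$.

**Step 1: admissible maps almost preserve positivity.** Take any admissible map, with data $a,B$, and set $\alpha=a(\tau\partial)\varphi(y)$ and $\Gamma=B(\tau\partial)\varphi(y)$. We claim that for all $y$ and all $X\succeq0$,
$$\alpha X+\Gamma X+X\Gamma^T\succeq-C\tau^k(\operatorname{tr}X)I.\tag{8}$$
Derivatives of $\varphi$ of order $j<r$ are $O(\rho^{r-j})$. If $\rho(y)\ge C_1\tau$, with $C_1$ large, then $\alpha\ge\varphi(y)/2$ and $|\Gamma|\le C\tau^\ell\rho^{r-\ell}$. In that case the left side of (8) equals
$$\alpha^{-1}(\alpha I+\Gamma)X(\alpha I+\Gamma)^T-\alpha^{-1}\Gamma X\Gamma^T,$$
and $|\Gamma|^2/\alpha\le C\tau^{2\ell}\rho^{r-2\ell}\le C\tau^k$. If instead $\rho(y)<C_1\tau$, then $|\alpha|+|\Gamma|\le C\tau^r$. This proves (8).

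**Step 2: two convolution identities.** Put
$$Z=H_\tau\varphi-T(\tau\partial)D^2\varphi,\qquad Z'=D^2\varphi-T'(\tau\partial)H_\tau\varphi .$$
By (5), $Z$ and its derivatives up to order $k-1$ are $O(\tau^k)$. By Lemma 5,
$$Z'=(\mathrm{Id}-T'T)(\tau\partial)D^2\varphi-T'(\tau\partial)Z=O(\tau^k).$$
Both kernels have integral zero and are supported in $[-m-1,m+1]^d$. Rescale them and convolve with a function $f$ that is 1-Lipschitz in each variable. Subtracting $f(x)$ inside the remainder integrals gives
$$H_h(\varphi_\sigma*f)=[T(h\partial)\varphi_\sigma]*D^2f+O(\eta),\tag{9}$$
$$D^2(\varphi_\sigma*f)=[T'(h\partial)\varphi_\sigma]*H_hf+O(\eta).\tag{10}$$
The kernels in brackets are supported in the ball of radius $\sigma$. They act on matrices as $\sigma^{-d}$ times the map in (8).

**Step 3: from $K$ to $K_h(H)$.** Extend $U$ by (6). Then $D^2U$ is a positive semidefinite matrix measure, and its trace has mass at most $C\sigma^{d-1}$ on any ball of radius $\sigma$. By (8) and (9), $H_h(\varphi_\sigma*U)\succeq-C_2\eta I$. Thus
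$$W=\frac{\varphi_\sigma*U+C_2\eta|x|^2/2}{1+C_2\eta}$$
lies in $K$ and satisfies $H_hW\succeq0$ on all of $\mathbb R^d$. So $v=I_hW\in K_h(H)$, and Lemma 6 gives (7).

**Step 4: from $K_h(H)$ to $K$.** Let $R=[(m+2)\sigma,1-(m+2)\sigma]^d$ and $x\in R$. Take a smooth cutoff $\zeta\ge0$ that equals 1 on $B(x,\sigma)$, is supported in $B(x,2\sigma)$, and has $|D^2\zeta|\le C\sigma^{-2}$. Since $H_hv\succeq0$ on its support,
$$\int_{B(x,\sigma)}\operatorname{tr}H_hv\le\int\big(v-v(x)\big)\operatorname{tr}H_{-h}\zeta\le C\sigma^{d-1}.$$
By (8) and (10), $D^2(\varphi_\sigma*v)\succeq-C_3\eta I$ on $R$. Therefore
$$\frac{\varphi_\sigma*v+C_3\eta|x|^2/2}{1+C_3\eta}$$
is convex on $R$ and lies in $S(R)$. Let $U$ be its extension (6).

Lemma 6 gives (7) on $R$. The layer $Q\setminus R$ has width and measure $O(\sigma)$, and both $v$ and $U$ are Lipschitz. So (7) holds on $Q$. ∎

## 6. Theorem 1: lower bounds

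We choose unit vectors $\nu$ and $t\perp\nu$, and a number $\beta\ne0$, as follows.

* **Case A: $k=\ell_*$.** Require $\beta=t^TP_k(\nu)t\ne0$.
* **Case B: $k=2\ell<\ell_*$.** Require $P_\ell(\nu)t\ne0$. By polarization, the bilinear form $P_\ell(\nu)$ vanishes on $\nu^\perp\times\nu^\perp$. Hence $\beta=\nu^TP_\ell(\nu)t\ne0$.

Substituting $t=|\nu|^2t_0-(t_0\cdot\nu)\nu$, for a suitable fixed $t_0$, shows that such a $t$ exists for all $\nu$ outside the zero set of a nonzero homogeneous polynomial.

Let $U$ have a crease with such a normal. Move $x_0$ to the origin, and write $s=\nu\cdot x$ and $x'=x-s\nu$. We work in a small fixed cylinder with axis $\nu$, inside which $U$ is an affine function plus $\gamma|s|$. Let $v\in K_h(H)$ and $E=v-U$. Take $\sigma$ to be either of the two choices made after Proposition 7. In both cases $\sigma\le\eta$ and $\sigma,\tau\to0$.

**Step 1: a smoothed crease violates the constraint.** Choose a smooth probability density $g$, supported in $[-1,1]$, with $g(0)>0$. In Case A require $\beta g^{(k)}(0)<0$. In Case B require $g^{(\ell)}(0)\ne0$. Write
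$$\tilde f(x)=\int f(x-\sigma y\nu)g(y)\,dy.$$
Near the origin $H_h\tilde v\succeq0$, whereas Taylor's formula gives
$$H_h\tilde U=\frac{2\gamma}{\sigma}\Big[\sum_{j=0}^k\tau^jP_j(\nu)\,g^{(j)}(s/\sigma)+O(\tau^{k+1})\Big].$$
Put $\omega=t+\lambda\tau^\ell\nu$, with $\lambda=0$ in Case A and $\lambda=-\beta g^{(\ell)}(0)/g(0)$ in Case B. Then
$$\omega^T(H_h\tilde U)\omega=2\gamma\eta\,[\Theta(s/\sigma)+O(\tau)],$$
where $\Theta=\beta g^{(k)}$ in Case A and $\Theta=2\lambda\beta g^{(\ell)}+\lambda^2g$ in Case B. In both cases $\Theta(0)<0$. So there is $c_0>0$ such that
$$\omega^T(H_h\tilde E)\omega\ge c\eta\qquad\text{for }|s|\le c_0\sigma,\ |x'|\le c_0 .$$

Let $w(x)=\psi(s/\sigma)\chi(x')$, where $\psi$ and $\chi$ are fixed nonzero, nonnegative, smooth functions supported in balls of radius $c_0$ about zero. Integrating against $w$ gives
$$c\,\eta\sigma\le\int\tilde E\;\omega^T(H_{-h}w)\omega.\tag{11}$$

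**Step 2: the test function is small.** We claim that
$$\omega^T(H_{-h}w)\omega=F_0+\operatorname{div}F_1,\qquad|F_0|\le C,\quad|F_1|\le C\eta,\quad|\operatorname{div}F_1|\le C\eta/\sigma,\tag{12}$$
with $F_0$ and $F_1$ supported within distance $Ch$ of $\operatorname{supp}w$. By (5), the left side equals
$$a(-h\partial)\partial_t^2w+\lambda\tau^\ell\,\partial_\nu\,a(-h\partial)(\partial_tw+\partial_\omega w)+2\operatorname{div}\big(B(-h\partial)^T\omega\,\partial_\omega w\big)+\text{remainder}.$$
Derivatives of order $j$ of $w$, $\partial_tw$ and $\partial_t^2w$ are $O(\sigma^{-j})$. The first term is therefore bounded, and we take it as $F_0$.

The next two terms are divergences of fields of size $O(\tau^\ell+\tau^{2\ell}/\sigma)$. Factoring out one $z\cdot\partial$ shows that the remainder is the divergence of a field of size $O(h^k\sigma^{-k-1})=O(\eta)$. Since $\tau^{2\ell}\le\tau^k=\eta\sigma\le\eta^2$, all these fields are $O(\eta)$. One more derivative costs a factor $C/\sigma$. This proves (12).

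**Step 3: conclusion.** If $\sigma=\eta$, then (11) and (12) give $c\eta\sigma\le C\sigma\|E\|_\infty$. So $\|E\|_\infty\ge ch^{k/(k+2)}$.

If $\sigma^{1/p}=\eta$, integrate by parts in (11). Let $\Sigma$ be the part of the cylinder where $|s|\le C\sigma$. Then
$$c\eta\sigma\le C\int_\Sigma|E|+C\eta\int_\Sigma|\nabla E|\le C\sigma\|E\|_{W^{1,1}}+C\eta\,\sigma^{1-1/p}\|\nabla E\|_p\le C\sigma\|E\|_{W^{1,p}}.$$
The middle inequality uses the embedding $W^{1,1}\subset L^\infty$ on segments parallel to $\nu$, and Hölder's inequality. Thus $\|E\|_{W^{1,p}}\ge c\eta$. Theorem 1 is proved. ∎

**Remark (the scheme and the test problem of [1]).** For $H^{\rm AM}$, the axial second differences in the definition of $K_h$ are diagonal Hessian entries. They belong to the original scheme under the boundary convention of [1, Remark 4.9]. The other boundary constraints there are principal submatrices of the Hessian, so the function $W$ of Section 5 satisfies them. Theorem 1 thus holds under that convention too.

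The lower bound used only $H_hv\succeq0$ near the crease. By (4), for $H^{\rm AM}$ it applies whenever $\nu$ is not parallel to a coordinate axis. The planar monopolist solution in [1, §6.1] equals $\max(0,x_1+x_2-b)$ near $(b/2,b/2)$, where $b=(4-\sqrt2)/3$. Hence *every* feasible discrete function has uniform error at least $ch^{1/2}$ for that problem. The errors of size about $h$ observed there on coarse grids cannot persist as $h\to0$.

## 7. Proof of Theorem 3(a) and Corollary 4

**The scheme.** Let $m=\lceil2\log_2n\rceil$ and $M=4m+4$. Let $\delta f(x)$ be the derivative at $x$ of the polynomial interpolating $f$ at $x-m,\dots,x+m$:
$$\delta f(x)=\sum_{j=1}^mc_j\big(f(x+j)-f(x-j)\big),\qquad c_j=\frac{(-1)^{j+1}(m!)^2}{j\,(m-j)!\,(m+j)!}.$$
Let $H$ be the discrete Hessian, of radius $2m$, whose entries at unit mesh size are $\delta_i\delta_j$. Here $\delta_i$ acts in the variable $x_i$.

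Put $Q_j=[-jMh,1+jMh]^d$. Define $K_h^{\log}$ as the set of restrictions to $Q$ of those $v\in V_h\cap S(Q_3)$ for which $H_hv\succeq0$ at the nodes of $Q_2$.

The cube $Q_3$ has $(1+o(1))N$ nodes. If the discrete first derivatives are introduced as auxiliary variables, each of the $O(N)$ constraints involves $O(m)$ coefficients. This gives the stated size.

**The kernel.** We need a positive kernel with bounded second moment on which $H$ is almost exact. We multiply Jackson's kernel by an iterated convolution window, as in Ehrenpreis's cutoff functions.

Let $\mathcal J(x)=\big(\sin(x/8)/(x/8)\big)^4$, which has exponential type $1/2$. Bernstein's inequality says that $\|f'\|_{L^1(\mathbb R)}\le b\|f\|_{L^1(\mathbb R)}$ for integrable entire $f$ of exponential type $b$. Hence $\|\mathcal J^{(j)}\|_1\le2^{-j}\|\mathcal J\|_1$.

Let $\beta_M$ be the $M$-fold convolution of $\frac14\mathbf 1_{[-2,2]}$. It is even, of class $C^{M-2}$, and supported in $[-2M,2M]$. The derivative of each factor has total variation $\frac12$, so $\|\beta_M^{(j)}\|_\infty\le2^{-j}$ for $j\le M-2$. By Leibniz's rule,
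$$\|(\mathcal J\beta_M)^{(j)}\|_1\le\|\mathcal J\|_1\qquad(j\le M-2).$$
Since $M$ is even, Cauchy–Schwarz shows that $\beta_M$ is maximal at 0. Thus $\beta_M(0)\ge1/(4M)$. Also
$$\int_{-4}^4\beta_M\ge\int_{-2}^2\beta_{M-1}=4\beta_M(0),$$
so $\int\mathcal J\beta_M\ge c\beta_M(0)$. The probability density $\phi=\mathcal J\beta_M/\int\mathcal J\beta_M$ therefore satisfies, with absolute constants,
$$\phi\le C\mathcal J,\qquad\int x^2\phi\le C,\qquad\|\phi^{(j)}\|_1\le CM\quad(j\le4m+2).\tag{13}$$
Put $\varphi(x)=\prod_i\phi(x_i)$ and $\varphi_h=h^{-d}\varphi(\cdot/h)$.

**Consistency.** Newton's interpolation remainder and the Hermite–Genocchi formula give
$$f'(x)-\delta f(x)=(-1)^m\frac{(m!)^2}{(2m+1)!}\int f^{(2m+1)}(x+y)\,d\pi(y)$$
for a probability measure $\pi$ on $[-m,m]$. Moreover $(m!)^2/(2m+1)!\le4^{-m}\le h^4$.

By (13), the kernel $H_1\varphi-D^2\varphi$ therefore has $L^1$ norm at most $CM^2h^4$. It has integral zero and is supported in $[-3M,3M]^d$. So if $f$ is 1-Lipschitz in each variable on $x+[-3Mh,3Mh]^d$, then in operator norm
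$$\big|H_h(\varphi_h*f)(x)-D^2(\varphi_h*f)(x)\big|\le CM^3h^3\le h.\tag{14}$$

**The two approximations.** Given $U\in K$, extend it by (6) and set
$$v=I_h\,\frac{\varphi_h*U+h|x|^2/2}{1+2h}\quad\text{on }Q_3 .$$
By (14), $v$ is feasible. Conversely, given a feasible $v$, set
$$U=\frac{\varphi_h*v+h|x|^2}{1+2h}\quad\text{on }Q.$$
Since $H_h(\varphi_h*v)=\varphi_h*H_hv$, (14) shows that $U\in K$. This remains true if we only assume $H_hv\succeq-hI$ at the nodes of $Q_2$. In both directions, Lemma 6 gives
$$\|v-U\|_\infty\le Ch,\qquad\|\nabla(v-U)\|_p\le Ch^{1/p}.\tag{15}$$

**Optimality.** Every $v\in V_h$ is affine in $x_1$ on $[0,h]$. For $U=|x_1-h/2|$ this forces $\|v-U\|_\infty\ge h/4$ and $\|\partial_1(v-U)\|_p\ge h^{1/p}$.

**The planar polyhedron.** A symmetric $2\times2$ matrix $X$ is positive semidefinite exactly when $|(X_{11}-X_{22},2X_{12})|\le\operatorname{tr}X$. Ben-Tal and Nemirovski [3] construct, for $0<\epsilon\le\frac12$, a polyhedral cone with $O(\log(1/\epsilon))$ variables and inequalities whose projection to $\mathbb R^2\times\mathbb R$ lies between $\{|y|\le t\}$ and $\{|y|\le(1+\epsilon)t\}$.

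Use this cone at each node, with $\epsilon=h^3$. This enlarges the feasible set. Since $|c_j|\le1/j$ and $v$ is Lipschitz, we have $|H_hv|\le Cm^2/h$. So the relaxed constraints imply $H_hv\succeq-Cm^2h^2I\succeq-hI$, and (15) still holds. ∎

*Proof of Corollary 4.* Use (7) with $\sigma=\eta$ and $p=1$, or (15) with $p=1$. In each direction, the same approximant is within $C\varepsilon_h$ in both norms that control $J$. Subtracting its value at 0 preserves feasibility and, if the function being approximated vanishes at 0, at most doubles the uniform error. ∎

## 8. Proof of Theorem 3(b)

Constants now depend only on $d$ and $\Lambda$. We may assume $m\le\log(1/h)$, since otherwise there is nothing to prove.

Multiplying $H$ by a positive number does not change the constraint, so normalize $\sum_z|A_z|=1$. Then $H_h=\theta D^2$ on quadratics, with $0<\theta\le Cm^2$. Let $P$ be the normalized symbol.

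Center $Q$ at the origin. Fix a smooth radial $\chi\ge0$, supported in $\{|x|<1/4\}$, with $\chi(0)>0$. For a unit vector $\nu$, let $U=|\nu\cdot x|$, and choose $v\in K_h(H)$ with $\|v-U\|_\infty\le\Lambda h$. Put $\mu=H_hv$. We use only that $v\in S(Q)$ and that $\mu\succeq0$ on $\operatorname{supp}\chi$, so nodes outside $Q$ play no role.

**Step 1: $\mu$ nearly annihilates $\nu^\perp$.** Let $\kappa=2\int_{\nu^\perp}\chi>0$, which is independent of $\nu$. Since $H_{-h}\chi=\theta D^2\chi+O(m^3h)$,
$$\int\chi\mu=\theta\int U\,D^2\chi+O(m^3h)=\theta\kappa\,\nu\nu^T+O(m^3h).$$
For unit $t\perp\nu$, positivity gives $|\mu t|^2\le(t^T\mu t)\operatorname{tr}\mu$. By Cauchy–Schwarz,
$$\int\chi\,|\mu t|\le Cm^3h^{1/2}.\tag{16}$$

**Step 2: $v$ retains the high frequencies of the crease.** Let $\xi=s\nu$ with $0<s\le1$, and let $\mathcal E(x)=e^{-i\xi\cdot x/h}$. For smooth $\psi$ supported in $\{|x|<1/3\}$, define
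$$\Phi(\psi)=h^{-2}\int\psi\,\mathcal E\,v.$$
Choose $j$ with $\nu_j^2\ge1/d$. The measure $\varrho=\partial_j^2v$ is nonnegative and has mass at most 2. Two integrations by parts give
$$-\xi_j^2\,\Phi(\psi)=\int\mathcal E\psi\,d\varrho+\int\mathcal E\,\big(2\,\partial_j\psi\,\partial_jv+v\,\partial_j^2\psi\big).\tag{17}$$
In particular $|\Phi(\psi)|\le Cs^{-2}\|\psi\|_{C^2}$.

Take $\psi=\chi$. The last bracket in (17) has uniformly bounded variation on lines parallel to $e_j$, so the last integral is $O(h/s)$.

To bound the first integral from below, let $G(y)=1-\cos y$ for $|y|\le\pi$ and $G(y)=2$ otherwise. The $C^{1,1}$ function $\zeta=\chi\,G(\xi\cdot x/h)$ vanishes on $\nu^\perp$ and satisfies $\|\partial_j^2\zeta\|_1\le C(1+s/h)$. Hence
$$\int\zeta\,d\varrho=\int(v-U)\,\partial_j^2\zeta\le C(h+s).$$
Also $\int\chi\,d\varrho=\kappa\nu_j^2+O(h)$. Since $\cos y\ge1-G(y)$,
$$\operatorname{Re}\int\mathcal E\chi\,d\varrho\ge\kappa/d-C(h+s).$$
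We can therefore fix $s_0\in(0,1]$ so that, for $s_0/2\le s\le s_0$ and small $h$,
$$|\Phi(\chi)|\ge c,\qquad|\Phi(\psi)|\le C\|\psi\|_{C^2}.$$

**Step 3: the symbol nearly annihilates $\xi^\perp$.** A change of variables gives
$$\int\chi\,\mathcal E\,\mu=\sum_zA_ze^{i\xi\cdot z}\,\Phi\big(\chi(\cdot-hz)\big)=P(i\xi)\Phi(\chi)+O(mh).$$
Combine this with (16). Since $\nu$ was arbitrary,
$$|P(i\xi)t|\le Cm^3h^{1/2}|t|\qquad\text{whenever }s_0/2\le|\xi|\le s_0,\ t\perp\xi.\tag{18}$$

**Step 4: analyticity and periodicity.** For $j\ne l$, consider the entire function
$$F(\xi)=P(i\xi)(\xi_je_l-\xi_le_j).$$
On the polydisc of radius 20 it is bounded by $Ce^{20dm}$. By (18), it is $O(m^3h^{1/2})$ on a fixed real box inside the shell $s_0/2\le|\xi|\le s_0$.

We use the two-constants theorem in the disc of radius 20 slit along a nondegenerate compact interval $I\subset[-1,1]$. It provides $\gamma_I>0$ such that
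$$\sup_{[0,4\pi]}|f|\le\big(\sup_I|f|\big)^{\gamma_I}$$
for all $f$ holomorphic and bounded by 1 in the disc. Apply this to the components of $F/(Ce^{20dm})$, one variable at a time. We obtain a fixed $\gamma>0$ with
$$|F|\le Ce^{20dm}h^\gamma\qquad\text{on }[0,4\pi]^d.$$

The function $P(i\xi)$ is $2\pi$-periodic in each variable, so
$$F(\xi+2\pi e_j)-F(\xi)=2\pi P(i\xi)e_l .$$
Thus $|P(i\xi)|\le Ce^{20dm}h^\gamma$ for all real $\xi$. The matrices $A_z$ are its Fourier coefficients, and therefore
$$1=\sum_z|A_z|\le C(2m+1)^de^{20dm}h^\gamma.$$
For small $h$ this forces $m\ge c\log(1/h)$. ∎
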